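\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{conv}{Convention}

\title{Recognizing exchange classes of rectangular diagrams by linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.\,Dynnikov and V.\,Shastin proved that a rectangular diagram of a knot with trivial orientation-preserving symmetry group is determined, up to exchange moves, by its two Legendrian types. Their argument rests on the commutation theorem for mirror diagrams of I.\,Dynnikov and M.\,Prasolov. Here a short proof is given that does not use this theory. One diagram is surrounded by four-vertex unknots whose linking numbers determine it. These unknots are then carried over to the other diagram by removing bigons from a family of annuli.
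\end{abstract}
\maketitle

\section*{Introduction}

A rectangular diagram $R$ of a knot defines a curve in $\mathbb S^3$ that is Legendrian both for the standard contact structure $\xi_+$ and for its mirror image $\xi_-$. The two Legendrian types $\mathscr L_\pm(R)$ do not change under exchange moves. I.\,Dynnikov and V.\,Shastin~\cite[Theorem~4.2]{DS} proved the converse for knots with trivial orientation-preserving symmetry group. Their algorithm for comparing such Legendrian knots, and all their non-equivalence results, are derived from this theorem.

The proof in~\cite{DS} attaches to the knot a surface whose diagram is determined by its pair of dividing sets. It then applies the main theorem of I.\,Dynnikov and M.\,Prasolov~\cite{DP21}, which realizes two dividing sets simultaneously. That theorem depends on the calculus of mirror diagrams and their commutation property, which take up most of the 160 pages of~\cite{DP21}. The extension to arbitrary links in~\cite{DP26} uses the same technique. We know of no other proof.

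In the present paper the surface is replaced by a family of \emph{squares}, that is, unknots with four vertices. There are two observations. First, a diagram can be read off, up to eight symmetries, from its linking numbers with suitable squares and their linking numbers with each other. Second, a square can be recovered from a $\xi_+$-Legendrian copy and a $\xi_-$-Legendrian copy of it by joining them with an annulus and removing bigons. Since only linking numbers have to survive, the annulus is allowed to degenerate, and one move is enough. The eight symmetries are excluded by adding an asymmetric component to both diagrams.

We use neither the results of~\cite{DS,DP26}, nor the commutation theorem of~\cite{DP21}, nor the bypass theorem of~\cite{DP13}. Apart from classical facts, we quote the representability theorem of~\cite{DP17}. This is a normal form statement for a surface with fixed boundary. It says nothing about exchange moves, and the earlier proof needs it too.

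Several ideas are borrowed. The plan of attaching a rigid auxiliary object to the knot is that of~\cite{DS}. Joining two representatives of a link by annuli after opposite stabilizations is due to LaFountain--Menasco~\cite{LM}. Our bigon move is the removal of a two-valent vertex from Birman--Menasco~\cite{BM}, Cromwell~\cite{Cr} and Dynnikov~\cite{Dy}, in the rectangular form called wrinkle reduction in~\cite{DP21}. The first two steps in the proof of Proposition~\ref{rigid} are akin to the recognition of spindle configurations of lines by linking numbers (Bacher--Garber~\cite{BG}), and they use Gallai's forcing rule~\cite{Ga}.

The paper is organized as follows. Section~\ref{diagrams-sec} states the theorem and lists the standard facts we need. Section~\ref{squares-sec} shows how squares determine a diagram. Section~\ref{annuli-sec} simplifies annuli. Section~\ref{proof-sec} constructs the annuli and completes the proof.

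\section{Rectangular diagrams and Legendrian links}\label{diagrams-sec}

Write the points of $\mathbb S^3\subset\mathbb C^2$ as
$(z_1,z_2)=\bigl(\cos(\pi\tau/2)e^{i\varphi},\sin(\pi\tau/2)e^{i\theta}\bigr)$, $\tau\in[0;1]$, and put
$$\xi_\pm=\ker\bigl(\sin^2(\pi\tau/2)\,d\theta\pm\cos^2(\pi\tau/2)\,d\varphi\bigr).$$
Let $\mathbb T^2$ be the torus with coordinates $(\theta,\varphi)$. Its meridians $\theta=\mathrm{const}$ (drawn vertically) and longitudes $\varphi=\mathrm{const}$ are called \emph{levels}. The arc of $\mathbb S^1$ going from $x$ to $y$ in the positive direction is denoted $[x;y]$. A \emph{rectangle} is a product of two such arcs.

\begin{conv}
Links are oriented and their components are numbered. Contactomorphisms preserve coorientations. As is usual in dimension three, we do not distinguish between smooth and topological isotopy (see~\cite{Ce,Mu}).
\end{conv}

\begin{defi}
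A \emph{rectangular diagram}, or just a \emph{diagram}, is a finite set $R\subset\mathbb T^2$ of signed \emph{vertices} such that each level meeting $R$ contains exactly two vertices, of opposite signs. Such a level is \emph{occupied}, and the two vertices form an \emph{edge}. The number of vertices is denoted $|R|$. A diagram with four vertices is a \emph{square}.

The link $\widehat R$ is the union of the arcs $\widehat v=\{v\}\times[0;1]\subset\mathbb S^3$, $v\in R$, with $\tau$ increasing along $\widehat v$ when $v$ is positive and decreasing otherwise. It is Legendrian for both $\xi_+$ and $\xi_-$, and its Legendrian isotopy classes are denoted $\mathscr L_\pm(R)$.
\end{defi}

\begin{defi}
Suppose that a rectangle meets $R$ only in the two ends of one of its sides, and that the opposite side lies on an unoccupied level. Moving these two vertices to the ends of the opposite side is an \emph{exchange move}. We write $R\sim R'$ if $R$ and $R'$ are related by a sequence of exchange moves.

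Two diagrams are \emph{combinatorially equivalent} if they differ by orientation-preserving reparametrizations of the two circles.
\end{defi}

Combinatorially equivalent diagrams are related by exchange moves, since the levels can be shifted one at a time. Also, $R\sim R'$ implies the same relation between corresponding components.

The \emph{orientation-preserving symmetry group} of a knot $K$ is the group of isotopy classes of diffeomorphisms of $(\mathbb S^3,K)$ preserving the orientations of $\mathbb S^3$ and of $K$. Our aim is the following statement.

\begin{theo}[Dynnikov--Shastin]\label{main}
Let $R_1$ and $R_2$ be rectangular diagrams of a knot whose orientation-preserving symmetry group is trivial. Then $R_1\sim R_2$ if and only if $\mathscr L_+(R_1)=\mathscr L_+(R_2)$ and $\mathscr L_-(R_1)=\mathscr L_-(R_2)$.
\end{theo}

The proof is given in Section~\ref{proof-sec}. We now collect the standard facts that it uses.

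For a $\xi_\pm$-Legendrian knot $K$, let $\tb_\pm(K)=\pm\lk(K,K')$, where $K'$ is a push-off in a direction transverse to $\xi_\pm$. If $K$ is a boundary component of a surface $F$, and $K^F$ is its push-off into $F$, let $\tb_\pm(K;F)=\tb_\pm(K)\mp\lk(K,K^F)$. For a diagram $K$ of a knot we omit the hat in this notation. A square has $\tb_+=\tb_-=-1$, and in general (see, for instance,~\cite{DP13})
\begin{equation}\label{tb-sum}
\tb_+(K)+\tb_-(K)=-|K|/2.
\end{equation}

\smallskip\noindent(A) \emph{Moves}~\cite{OST}. Exchange moves preserve $\mathscr L_+$ and $\mathscr L_-$. A \emph{stabilization} replaces a vertex $v$ by the other three corners of a small rectangle with a corner at $v$, and so changes the link only near $\widehat v$. Two of the four positions of the rectangle, said to be of \emph{type}~I, preserve $\mathscr L_+$ and perform the positive and the negative Legendrian stabilization for $\xi_-$.

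\smallskip\noindent(B) \emph{Isotopy extension}~\cite[Section~2.6]{Ge}. Let two links, each smooth or rectangular, be $\xi_\pm$-Legendrian isotopic in an open set $N\subset\mathbb S^3$. Then an isotopy compactly supported in $N$ ends in a homeomorphism that takes the first link to the second and is a $\xi_\pm$-contactomorphism away from the first link.

The rectangular case reduces to the smooth one by straightening the corners. Near a corner, in suitable cylindrical coordinates, the contact form is $dz+\rho^2d\psi$ and the link consists of two rays in the plane $z=0$. Take the contact Hamiltonian $\rho^2\kappa(\psi)\chi(z/\rho^2)$, where $\chi$ is a bump function equal to $1$ near $0$, and cut it off away from the corner. Its flow is smooth off the corner, continuous at the corner, and turns the rays with any prescribed speed $\kappa$.

\smallskip\noindent(C) \emph{Rectangular approximation} (see~\cite[Section~3]{DP17}). If $L$ is a diagram, then any $\xi_\pm$-Legendrian link in $\mathbb S^3\setminus\widehat L$ is Legendrian isotopic there to a link $\widehat X$ such that $L\cup X$ is a diagram. Indeed, after a small perturbation the link projects to a front in $\mathbb T^2\setminus L$. One replaces this front by a fine staircase on new levels, vertical along the steeper branch at each crossing.

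\smallskip\noindent(D) \emph{The Fuchs--Tabachnikov theorem}~\cite{FT}, \cite[Theorem~1]{DG}. Topologically isotopic Legendrian knots in any contact $3$-manifold become Legendrian isotopic after suitable stabilizations of both. The same follows for links, since an isotopy can be split into steps that move one component each, with Legendrian links in between.

\section{Squares and linking numbers}\label{squares-sec}

\begin{defi}
A \emph{cycle} is a finitely supported function $\sigma:\mathbb T^2\to\mathbb Z$ whose sum over each level is zero. Its \emph{size} is $\sum_v|\sigma(v)|$. For cycles whose supports have no level in common, put
\begin{equation}\label{lambda}
\lambda(\sigma,\sigma')=\sum_{v,v'}\sigma(v)\,\sigma'(v')\,[\theta(v)<\theta(v')]\,[\varphi(v)<\varphi(v')].
\end{equation}
Here the coordinates are read in $[0;2\pi)$, and a bracket equals $1$ if the inequality holds and $0$ otherwise.
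\end{defi}

We regard a diagram as a cycle with values $\pm1$. A nonzero cycle of size at most four is a square.

If either bracket in~\eqref{lambda} is replaced by a function of only one of the points $v,v'$, the sum vanishes. Hence $\lambda$ is symmetric and does not depend on where the circles are cut. For diagrams of knots, \eqref{lambda} counts with signs the crossings of horizontal edges of $\sigma$ with vertical edges of $\sigma'$. So it is the linking number up to a universal sign, and we call it the \emph{linking number} for all cycles. Two cycles are \emph{linked} if it is nonzero.

If $\sigma$ is the square formed by the corners of a rectangle $r$, with the bottom left one positive, then $\lambda(\sigma,\sigma')$ is the sum of $\sigma'$ over $r$. In particular, two squares are linked only if their meridians alternate and their longitudes alternate.

Let $G$ be the group of order eight that acts on diagrams and is generated by the maps $\mu(\theta,\varphi)=(-\theta,-\varphi)$ and $t(\theta,\varphi)=(\varphi,\theta)$, which keep the signs, together with the reversal of all signs. It preserves $\lambda$.

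\begin{prop}\label{rigid}
Let $Q$ be a diagram in which any two components are joined by a chain of consecutively linked components. Then $Q$ can be extended to a diagram $Q\cup C$, where $C$ consists of at least two pairwise linked squares, so that the following holds.

Suppose that $Q'\cup C'$ is a diagram whose components correspond to those of $Q\cup C$ and have the same linking numbers, that $C'$ consists of squares, and that $|Q'|=|Q|$. Then $Q'$ is combinatorially equivalent to $g(Q)$, with the same numbering of components, for some $g\in G$.
\end{prop}

\begin{proof}
For $p=(\alpha,\beta)\in[0;\pi)^2$, let $C_p$ be the square formed by the corners of $[\alpha;\alpha+\pi]\times[\beta;\beta+\pi]$, with $p$ positive. Put $s(x)=\sgn\sin x$. The indicator function of this rectangle is $\frac14(1+s(\theta-\alpha))(1+s(\varphi-\beta))$ off the levels of $C_p$, so
\begin{equation}\label{window}
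\lambda(C_p,\sigma)=\frac14\sum_v\sigma(v)\,s(\theta(v)-\alpha)\,s(\varphi(v)-\beta).
\end{equation}
Call two points \emph{concordant} if one lies to the north-east of the other, and \emph{discordant} if one lies to the south-east of the other. By~\eqref{window}, $\lambda(C_p,C_q)$ is $1$ for concordant and $-1$ for discordant $p,q$.

We may assume that $Q\subset(0;\pi)^2$. Let $|Q|=2n$. The meridians of $Q$ cut $(0;\pi)$ into $n+1$ \emph{gaps}. Pick $n+1$ numbers in each gap, and denote all of them by $x_0<\dots<x_m$. Pick $y_0<\dots<y_m$ in the same way for the longitudes. Take $\varepsilon>0$ so small that the intervals $[x_i;x_i+m\varepsilon]$ are pairwise disjoint and each lies in a gap, and likewise for $[y_j-m\varepsilon;y_j]$. Put
$$p_{ij}=(x_i+j\varepsilon,\ y_j-i\varepsilon),\qquad0\leqslant i,j\leqslant m.$$
The family $C$ consists of $C_{(0,0)}$ and all the $C_{p_{ij}}$.

Let $Q'\cup C'$ be as in the statement. We are free to change it by combinatorial equivalences and by elements of $G$.

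\smallskip\noindent\emph{Step 1.} The squares of $C'$ are pairwise linked, so their pairs of meridians pairwise alternate, and so do their pairs of longitudes. Reparametrize the circles so that all these pairs become antipodal and the square corresponding to $C_{(0,0)}$ becomes $C_{(0,0)}$ itself. The square corresponding to $C_p$, $p=p_{ij}$, is then $\pm C_{p'}$ for some $p'\in(0;\pi)^2$. The sign is plus, since its linking number with $C_{(0,0)}$ is $1$. Hence the map $p\mapsto p'$ preserves concordance and discordance.

\smallskip\noindent\emph{Step 2.} For a concordant pair, let $e(p,q)=1$ if the map $p\mapsto p'$ preserves the order of the pair, and $e(p,q)=-1$ if it reverses it. Suppose that $p$ is concordant with both $q$ and $r$, while $q$ and $r$ are discordant. Then $q$ and $r$ lie on the same side of $p$, and the same is true of their images. So $e(p,q)=e(p,r)$.

The concordant pairs are $(p_{ij},p_{kl})$ with $i\leqslant k$ and $j<l$. Points with the same second index are discordant, so the rule leads from such a pair to $(p_{0j},p_{ml})$. From there it allows us to raise $l$, by replacing $p_{ml}$ with $p_{0,l+1}$, or to lower $j$, by replacing $p_{0j}$ with $p_{m,j-1}$. Repeating this we reach $(p_{00},p_{mm})$. Thus $e$ is constant.

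A quarter turn takes the array $(p_{ij})$ to an array of the same kind and swaps concordance with discordance. So the order is also either preserved in all discordant pairs or reversed in all of them.

The maps $t$ and $(\theta,\varphi)\mapsto(\pi-\theta,\pi-\varphi)$ fix $C_{(0,0)}$ and take $C_p$ to the square $C_q$ with $q$ the image of $p$. The first reverses only the discordant pairs, and the second reverses all pairs. Applying them if necessary, we make $p\mapsto p'$ preserve the order of both coordinates. After one more reparametrization, $C'=C$.

\smallskip\noindent\emph{Step 3.} The diagram $Q'$ has $n$ meridians. So in each gap we can select an $x_i$ such that $[x_i;x_i+m\varepsilon]$ contains none of them modulo $\pi$. Select one $y_j$ in each gap in the same way. For the selected indices, and for $\sigma$ a component of $Q$ or $Q'$, the right-hand side of~\eqref{window} takes the same value at $p_{ij}$ as at $(x_i,y_j)$.

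The selected values bound an $n\times n$ array of cells. Each column and each row of it contains exactly one edge of $Q$. The alternating sum of~\eqref{window} over the four corners of a cell $c$ equals
$$\sum_{v\bmod\pi\,\in\,c}\sigma(v)\,s(\theta(v))\,s(\varphi(v)).$$
This number is therefore the same for a component $K$ of $Q$ and for the corresponding component $K'$ of $Q'$. If $c$ contains a vertex $v$ of $K$, the number is $K(v)=\pm1$, so $K'$ has a vertex $v'$ lying in $c$ modulo $\pi$. Since $|Q'|=|Q|$, the map $v\mapsto v'$ is a bijection, and
\begin{equation}\label{signs}
K'(v')\,s(\theta(v'))\,s(\varphi(v'))=K(v).
\end{equation}

Modulo $\pi$, each column contains exactly two vertices of $Q'$, so they form an edge. The same holds for rows. Thus the bijection preserves edges. Along an edge, both $K$ and $K'$ change sign and one of $s(\theta)$, $s(\varphi)$ is constant. By~\eqref{signs} the other is constant too. So each component of $Q'$ lies in one of the four parts into which the levels of $C_{(0,0)}$ cut $\mathbb T^2$.

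Components in different parts are not linked, because one of the brackets in~\eqref{lambda} is constant for them. By the hypothesis on $Q$, all of $Q'$ lies in one part. Hence $Q'$ is combinatorially equivalent to $Q$ or to $-Q$.
\end{proof}

\begin{lemm}\label{marker}
There is a diagram $M$ of a knot such that $g(M)\not\sim M$ for all $g\in G\setminus\{1\}$.
\end{lemm}

\begin{proof}
Take a diagram $M$ of a non-invertible knot~\cite{Tr}. The elements $1,\mu,-t,-\mu t$ are induced by orientation-preserving homeomorphisms of $\mathbb S^3$; for $-t$ it is $(\theta,\varphi,\tau)\mapsto(\varphi,\theta,1-\tau)$. The other four elements of $G$ therefore change the type of the oriented knot.

Let $|M|=2n$. Direct horizontal edges from `$-$' to `$+$' and vertical ones from `$+$' to `$-$'. Measure each edge from its start to its end in the positive direction of the circle. Let $2\pi a$ and $2\pi b$ be the total lengths of the horizontal and of the vertical edges. An exchange move alters two parallel edges by opposite amounts, so it preserves $(a,b)$. The elements $\mu$, $-t$, $-\mu t$ take $(a,b)$ to $(n-a,n-b)$, $(b,a)$, $(n-b,n-a)$, respectively. So it suffices to have $a<b$ and $a+b<n$.

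A stabilization creates a short horizontal and a short vertical edge, whose directions can be chosen at will. Thus we can add $(1,0,1)$ or $(1,0,0)$ to $(n,a,b)$ as often as we like, which achieves both inequalities.
\end{proof}

\section{Rectangular diagrams of annuli}\label{annuli-sec}

We recall what we need from~\cite{DP17}. A \emph{rectangular diagram of a surface} is a finite set $\Pi$ of rectangles subject to certain compatibility conditions. These imply that a corner of one rectangle can lie in another only as its corner of the diagonally opposite kind. Each $r\in\Pi$ defines a quadrilateral \emph{tile} in $\mathbb S^3$ whose interior projects bijectively onto the interior of $r$. The sides of the tile are the arcs $\widehat v$, where $v$ is a corner of $r$. Its vertices are the points of the circles $\tau=1$ and $\tau=0$ given by the levels through the sides of $r$. The tiles form an embedded surface $\widehat\Pi$.

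We call the bottom left and top right corners of a rectangle its \emph{$\delta_+$-corners}, and the other two its \emph{$\delta_-$-corners}. If $\widehat K$ is a component of $\partial\widehat\Pi$, then exactly $-2\tb_\pm(K;\widehat\Pi)$ vertices of $K$ are $\delta_\pm$-corners.

\begin{theo}[{\cite[Theorem~1]{DP17}}]\label{represent}
Let $D$ be a diagram, and let $F\subset\mathbb S^3$ be a compact surface such that $\partial F=F\cap\widehat D$ is a sublink of $\widehat D$. If $\tb_+(K;F)\leqslant0$ and $\tb_-(K;F)\leqslant0$ for each component $K$ of $\partial F$, then $F$ is $C^0$-isotopic relative to $\widehat D$ to a surface of the form $\widehat\Pi$.
\end{theo}

The result of this section is the following.

\begin{prop}\label{simplify}
Let $L\cup X\cup Y$ be a diagram. Suppose that the components $\widehat X_k$ of $\widehat X$ and $\widehat Y_k$ of $\widehat Y$ cobound pairwise disjoint annuli $A_k$ in $\mathbb S^3\setminus\widehat L$, are oriented coherently on them, and satisfy
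$$\tb_+(X_k)=\tb_-(Y_k)=\lk(\widehat X_k,\widehat Y_k)=-1.$$
Then there are a diagram $L'\sim L$ and cycles $Z_k$ of size at most four such that the components of $L'$ and the $Z_k$ pairwise have no common level, and their linking numbers are those of the corresponding components of $L\cup X$.
\end{prop}

To prove it, we keep only a part of the structure of a tiled surface. Let $F$ be a disjoint union of annuli.

\begin{defi}
A \emph{pattern} on $F$ is a union $\delta=\delta_+\cup\delta_-$ of two properly embedded compact $1$-manifolds that meet transversely in the interior of $F$, such that all components of $F\setminus\delta$ are simply connected. These components are called \emph{regions}. The points of $\delta_+\cap\delta_-$ are \emph{crossings}, and they cut $\delta$ into \emph{segments}. A \emph{bigon} is a region bounded by one segment of $\delta_+$ and one segment of $\delta_-$.
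\end{defi}

Every connected component of $\delta$ meets $\partial F$. Otherwise the boundary circles of its regular neighborhood would bound discs in the regions, and $F$ would have a closed component.

\begin{defi}
A \emph{placement} of a pattern in the complement of a diagram $L$ assigns to the regions pairwise distinct levels, not occupied by $L$, so that the following holds.
\begin{enumerate}
\item The regions on the two sides of a segment get a meridian and a longitude. Their intersection is called \emph{the point of the segment}. Distinct segments have distinct points; let $V$ be the set of all these points.
\item At each crossing, the points of the two segments of $\delta_+$ and of the two segments of $\delta_-$ are, respectively, the $\delta_+$-corners and the $\delta_-$-corners of a rectangle that contains no other points of $V\cup L$. We fix one such rectangle for each crossing.
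\end{enumerate}
\end{defi}

An oriented component $\gamma$ of $\partial F$ defines a cycle $\sigma_\gamma$. For each point of $\gamma\cap\delta$ we take the point of the segment ending there, with the sign plus if $\gamma$ passes from a longitude region to a meridian region, and with the sign minus otherwise. Then $\sigma_\gamma$ is the sum of these signed points.

\begin{lemm}\label{bigon}
Let a pattern be placed in the complement of $L$, and let $\delta'$ be obtained from it by pulling the two curves apart across a bigon. Then $\delta'$ is a pattern, and it has a placement in the complement of a diagram $L'\sim L$ with the following property. If one boundary component $\gamma$ is chosen in each annulus, then all linking numbers among the cycles $\sigma_\gamma$ and the components of $L$ are unchanged.
\end{lemm}

\begin{proof}
We first make two remarks on the rectangles of a placement.
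\begin{itemize}
\item[(a)] Rectangles of different crossings cannot have the same four corners. Otherwise the four segments would form a component of $\delta$ disjoint from $\partial F$.
\item[(b)] Rectangles of different crossings cannot have a common vertical side. Indeed, the top end of that side belongs to only one segment, so it is a corner of the same kind in both rectangles, and they lie on the same side of it. By~(a) one is narrower than the other, and then two of its corners lie inside sides of the other.
\end{itemize}

By symmetry we may assume that the bigon is assigned a meridian $\theta_0$. Let $(\theta_0,\varphi_2)$ and $(\theta_0,\varphi_1)$ be the points of its $\delta_+$-side and its $\delta_-$-side. They are the only points of $V\cup L$ on this meridian. By~(b), the rectangles of the two crossings of the bigon have the form
$$r_1=I_1\times J_1=[\theta_1;\theta_0]\times[\varphi_1;\varphi_2],\qquad
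r_2=I_2\times J_2=[\theta_0;\theta_2]\times[\varphi_2;\varphi_1];$$
see Figure~\ref{bigon-fig}. We have $\theta_1\ne\theta_2$ by~(a), and $\theta_2\notin(\theta_1;\theta_0)$ since otherwise a corner of $r_2$ would lie inside a side of $r_1$. So $I_1\cap I_2=\{\theta_0\}$. Since $r_1$ and $r_2$ meet $V\cup L$ only in their corners,
\begin{equation}\label{blocks}
(V\cup L)\cap(I_1\times\mathbb S^1)\subset I_1\times J_2,\qquad
(V\cup L)\cap(I_2\times\mathbb S^1)\subset I_2\times J_1.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}
\draw[thick] (-2.2,0)--(2.2,0) node[right]{$\delta_+$};
\draw[thick,dashed] plot[domain=-1.6:1.6,samples=30] (\x,{0.7*\x*\x-0.8}) node[right]{$\delta_-$};
\node at (0,-0.38){$\theta_0$};
\node at (-1.8,0.35){$\theta_1$};
\node at (1.8,0.35){$\theta_2$};
\node at (0,0.55){$\varphi_2$};
\node at (0,-1.15){$\varphi_1$};
\begin{scope}[shift={(4.8,-0.9)}]
\draw[fill=gray!20] (0,0) rectangle (1.4,1);
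\draw[fill=gray!20] (1.4,1) rectangle (2.8,2);
\node at (0.7,0.5){$r_1$};
\node at (2.1,1.5){$r_2$};
\foreach \x/\y in {0/0,1.4/1,2.8/2} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {1.4/0,0/1,2.8/1,1.4/2} \draw[fill=white] (\x,\y) circle (2pt);
\node at (0,-0.35){$\theta_1$};
\node at (1.4,-0.35){$\theta_0$};
\node at (2.8,-0.35){$\theta_2$};
\node at (-0.45,0){$\varphi_1$};
\node at (-0.45,1){$\varphi_2$};
\node at (-0.45,2){$\varphi_1$};
\end{scope}
\end{tikzpicture}
\caption{A bigon with the levels of the nearby regions, and its two rectangles. The $\delta_+$-corners are black.}\label{bigon-fig}
\end{figure}

Pulling the curves apart deletes the bigon and joins the two distinct regions with levels $\theta_1$ and $\theta_2$ by a band. So $\delta'$ is a pattern. The three segments of $\delta_+$ at these crossings merge into one, and so do the three segments of $\delta_-$.

Let $h:\mathbb S^1\setminus\{\theta_0\}\to\mathbb S^1$ interchange $I_1$ and $I_2$. That is, $h$ adds the length of $I_2$ on $[\theta_1;\theta_0)$, subtracts the length of $I_1$ on $(\theta_0;\theta_2]$, and is the identity elsewhere. It is injective except that $h(\theta_1)=h(\theta_2)$. Apply $h$ to the meridians of $L$ and of the remaining regions, and leave the longitudes alone. We claim that this gives the required diagram $L'$ and placement.

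\smallskip\noindent\emph{Condition~\rm(1).} By~\eqref{blocks}, the only points of $V$ that get identified are $(\theta_1,\varphi_i)$ and $(\theta_2,\varphi_i)$, $i=1,2$. These are the points of merging segments.

\smallskip\noindent\emph{Condition~\rm(2).} Let $r=[a;b]\times J$ be the rectangle of any other crossing. We replace it by $[h(a);h(b)]\times J$ and must check that this meets the new set $V\cup L$ only in its corners.

If $\varphi_1$ or $\varphi_2$ is interior to $J$, then $[a;b]$ contains none of $\theta_0,\theta_1,\theta_2$. The strip $[a;b]\times\mathbb S^1$ is then moved rigidly, and nothing else is mapped into its image.

Otherwise $J\subset J_2$ or $J\subset J_1$. The two cases are symmetric, so let $J\subset J_2$. All points of $V\cup L$ in $I_2\times J$ are corners of $r_2$. Hence $a,b\notin I_2$ by~(b). Moreover, each of these points is either deleted or identified with a point on the meridian $\theta_1$. So in the band $\mathbb S^1\times J$ we may disregard $I_2$, and on $\mathbb S^1\setminus I_2$ the map $h$ preserves the cyclic order.

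\smallskip\noindent\emph{The relation $L'\sim L$.} By~\eqref{blocks}, the vertical edges of $L$ over $I_1$ have both ends inside $J_2$, and those over $I_2$ have both ends inside $J_1$. So the former can be moved past all the latter by exchange moves, starting with the rightmost one. The result is combinatorially equivalent to $L'$.

\smallskip\noindent\emph{Linking numbers.} The cycles in question do not meet the meridian $\theta_0$, and the new cycles are their images under $h$. Let $\sigma,\sigma'$ be two of them. At most one of them meets the meridians $\theta_1,\theta_2$, since these belong to the same annulus. Cut the $\theta$-circle outside $I_1\cup I_2$. The first bracket in~\eqref{lambda} changes only for pairs of meridians of which one is in $I_1$ and the other in $I_2$. Each such pair changes $\lambda$ by $\pm\sum\sigma(v)\sigma'(v')[\varphi(v)<\varphi(v')]$, with $v$ and $v'$ running over the two meridians. By~\eqref{blocks}, the two sets of points lie in disjoint arcs of the $\varphi$-circle. So the bracket depends on only one of $v,v'$, and the sum is zero.
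\end{proof}

\begin{proof}[Proof of Proposition~\ref{simplify}]
Put $F=\bigcup_kA_k$. By hypothesis $\tb_+(X_k;F)=0$ and $\tb_-(Y_k;F)=-2$. By~\eqref{tb-sum}, the two relative numbers of a boundary component add up to at most $-2$, so $\tb_-(X_k;F)$ and $\tb_+(Y_k;F)$ are non-positive as well. By Theorem~\ref{represent} we may assume that $F=\widehat\Pi$.

In each tile, join the midpoints of the two sides coming from $\delta_\pm$-corners by an arc of $\delta_\pm$, so that the two arcs cross once. This is a pattern on $F$ whose regions are neighborhoods of the vertices of the tiling. The levels of these vertices and the rectangles of $\Pi$ form a placement in the complement of $L$, because $F$ is embedded and disjoint from $\widehat L$. The cycle of the boundary component $\widehat X_k$ is $X_k$. Moreover,
\begin{equation}\label{ends}
\delta_+\cap\widehat X_k=\varnothing,\qquad|\delta_-\cap\widehat Y_k|=4.
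\end{equation}

Apply Lemma~\ref{bigon} until no bigons are left. The process stops because the number of crossings decreases, and it preserves~\eqref{ends}. Let $L'$ be the resulting diagram and $Z_k$ the resulting cycle of the boundary component $\widehat X_k$. It remains to bound the size of $Z_k$.

There is now no disc in $F$ bounded by an arc of $\delta_+$ and an arc of $\delta_-$. Indeed, take a minimal such disc. An arc of $\delta$ entering it would cut off a smaller one, and no component of $\delta$ lies inside it. So it would be a bigon.

Let $\beta$ be a component of $\delta_-$ with both ends on $\widehat X_k$. It cuts a disc off $A_k$. By~\eqref{ends}, an arc of $\delta_+$ entering this disc through $\beta$ would also leave through $\beta$, which we have just excluded. So $\beta$ is a single segment, and its two ends contribute the same point to $Z_k$ with opposite signs. Every other point of $\delta\cap\widehat X_k$ is an end of an arc of $\delta_-$ going to $\widehat Y_k$. By~\eqref{ends} there are at most four of these.
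\end{proof}

\section{Proof of the theorem}\label{proof-sec}

Let $B\subset\mathbb S^3$ be the hemisphere $\operatorname{Re}(z_1+z_2)\geqslant0$. A diagram contained in $(-\pi/2;\pi/2)^2$ defines a link inside $B$, and one contained in $(\pi/2;3\pi/2)^2$ defines a link outside $B$.

For diagrams $L_1$ and $L_2$, by a \emph{matched pair} we mean two orientation-preserving homeomorphisms $f_\pm:(\mathbb S^3,\widehat L_1)\to(\mathbb S^3,\widehat L_2)$ that are isotopic as maps of pairs and such that $f_\pm$ is a $\xi_\pm$-contactomorphism away from $\widehat L_1$.

\begin{lemm}\label{ball}
Let $R_1,R_2\subset(\pi/2;3\pi/2)^2$ be diagrams of a knot with trivial orientation-preserving symmetry group, with $\mathscr L_\pm(R_1)=\mathscr L_\pm(R_2)$ for both signs. Then for any diagram $M\subset(-\pi/2;\pi/2)^2$ there is a matched pair for $R_1\cup M$ and $R_2\cup M$.
\end{lemm}

\begin{proof}
By~(B) there are homeomorphisms $f_\pm$ that take $\widehat R_1$ to $\widehat R_2$ and are $\xi_\pm$-contact away from $\widehat R_1$. Since the symmetry group is trivial, they are joined by an isotopy $f_u$, $u\in[0;1]$, of maps of pairs, with $f_0=f_+$ and $f_1=f_-$. It suffices to make all $f_u$ the identity on $B$.

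Let $E$ be the space of orientation-preserving embeddings of $B$ into $N=\mathbb S^3\setminus\widehat R_2$, and let $E_\pm\subset E$ consist of the $\xi_\pm$-contact ones. The ball $B$ is contracted within itself to its center by a one-parameter group of complex M\"obius transformations. In the Darboux chart given by the Cayley transform, these are the standard contact dilations for $\xi_+$. Conjugating $z_1$ gives the same for $\xi_-$.

Hence the Alexander trick and its contact version apply (see~\cite[Section~2.6]{Ge} and~\cite{FMP}). Taking the differential at the center is a weak homotopy equivalence from $E$ to the bundle of oriented frames of $N$, with fiber $SO(3)$. It is also one from $E_\pm$ to the subbundle of frames adapted to $\xi_\pm$, with fiber $SO(2)$. Since $\pi_1SO(2)\to\pi_1SO(3)$ is onto, $E_\pm$ is connected and $\pi_1E_\pm\to\pi_1E$ is onto. Also, any path in $E_\pm$ is induced by a compactly supported $\xi_\pm$-contact isotopy of $N$.

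Composing $f_+$ with the end of such an isotopy, we may assume that $f_+$ is the identity on $B$. The path $f_u|_B$ then has both ends in $E_-$. So it is homotopic relative to its ends to a path $g_u|_B$, where $g_u$ is a compactly supported $\xi_-$-contact isotopy of $N$ with $g_0=\mathrm{id}$. Replace $f_u$ by $g_u^{-1}f_u$. This keeps $f_0$, keeps $f_1$ contact, and makes $f_u|_B$ a contractible loop. By isotopy extension with a parameter, $f_u$ can be deformed, with $f_0$ and $f_1$ fixed, to be the identity on $B$.
\end{proof}

\begin{lemm}\label{annuli}
Suppose that $L_1$ and $L_2$ admit a matched pair, and that $L_1\cup C$ is a diagram in which $C$ consists of squares. Then there is a diagram $L_2\cup X\cup Y$ satisfying the hypotheses of Proposition~\ref{simplify} such that the links $\widehat L_2\cup\widehat X$ and $\widehat L_1\cup\widehat C$ are topologically equivalent.
\end{lemm}

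\begin{proof}
We work in $N=\mathbb S^3\setminus\widehat L_2$. The links $f_+(\widehat C)$ and $f_-(\widehat C)$ are isotopic in $N$. The components of $f_\pm(\widehat C)$ are $\xi_\pm$-Legendrian with $\tb_\pm=-1$. By~(C), the link $f_+(\widehat C)$ is $\xi_+$-Legendrian isotopic in $N$ to a rectangular link $\widehat X$. Then $\tb_+(X_k)=-1$, and $\widehat L_2\cup\widehat X$ has the required topological type.

Push each component of $f_-(\widehat C)$ off itself with linking number $-1$, and approximate the result by a smooth $\xi_-$-Legendrian link $\Lambda$. The links $\Lambda$ and $\widehat X$ are both $\xi_-$-Legendrian, and they are isotopic in $N$. By~(D) they become $\xi_-$-Legendrian isotopic in $N$ after stabilizations. We stabilize $\Lambda$ in a small neighborhood of itself, so that it still cobounds disjoint annuli with $f_-(\widehat C)$. We stabilize $X$ by type~I moves, which by~(A) do not change $\tb_+(X_k)$.

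Now~(B) gives a homeomorphism $g$ of $N$, isotopic to the identity, that takes $\Lambda$ to $\widehat X$ and is $\xi_-$-contact away from $\Lambda$. The link $g(f_-(\widehat C))$ is $\xi_-$-Legendrian. Its components have $\tb_-=-1$ and cobound disjoint annuli in $N$ with those of $\widehat X$, with linking numbers $-1$. Finally, use~(C) in the complement of $\widehat L_2\cup\widehat X$ to bring this link to the form $\widehat Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The `only if' part is contained in~(A). Suppose that $\mathscr L_\pm(R_1)=\mathscr L_\pm(R_2)$ for both signs. Then $|R_1|=|R_2|$ by~\eqref{tb-sum}. Let $M$ be the diagram from Lemma~\ref{marker}. Up to combinatorial equivalence, $R_1,R_2\subset(\pi/2;3\pi/2)^2$ and $M\subset(-\pi/2;\pi/2)^2$.

Take a rectangle, with sides on new levels, that contains exactly one vertex of $M$ and exactly one vertex of $R_1$. These can be the upper end of the rightmost edge of $M$ and the lower end of the leftmost edge of $R_1$. Its corners form a square $S$ linked with both $M$ and $R_1$. Let $C$ be the family of squares given by Proposition~\ref{rigid} for $Q=R_1\cup M\cup S$.

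By Lemma~\ref{ball}, we can apply Lemma~\ref{annuli} to $L_i=R_i\cup M$ and the squares $S\cup C$, and then apply Proposition~\ref{simplify}. We obtain a diagram $R'\cup M'\sim R_2\cup M$ and cycles of size at most four corresponding to the components of $S\cup C$, with all linking numbers as in $Q\cup C$. Each of these cycles is linked with something, so it is nonzero, and hence a square. Denote these squares by $S'\cup C'$.

By Proposition~\ref{rigid}, the diagram $R'\cup M'\cup S'$ is combinatorially equivalent to $g(R_1\cup M\cup S)$ for some $g\in G$. Then $g(M)\sim M'\sim M$, so $g=1$ by Lemma~\ref{marker}. Therefore $R_1\sim R'\sim R_2$.
\end{proof}

\end{document}
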